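\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{plan}{Plan of the paper}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Sh}{\mathsf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Rea}{\operatorname{Re}}

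\title{The space-time discrete KPZ equation\\ via a corrected Cole--Hopf transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Cannizzaro and Matetski on the convergence of space-time discretizations of the stochastic Burgers equation. After two explicit corrections, the exponential of the discrete height function solves a discrete stochastic heat equation, up to errors which are controlled by Taylor's formula, Burkholder's inequality and a Gaussian law of large numbers. The proof uses no regularity structures, paracontrolled calculus or invariant measure of the scheme, and it gives convergence on every bounded time interval.
\end{abstract}

\tableofcontents

\section{Introduction}

Kardar, Parisi and Zhang \cite{KPZ86} proposed to model a growing interface by
\[
\partial_t h=\Delta h+(\partial_x h)^2+\xi\;,
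\]
where $\xi$ is a space-time white noise. The slope $u=\partial_x h$ formally solves the stochastic Burgers equation (SBE) $\partial_t u=\Delta u+\partial_x u^2+\partial_x\xi$. Its regularity is just below $-\frac12$, so that $u^2$ has no classical meaning.

There are three standard ways around this difficulty, and each comes with a method for proving convergence of discrete models. The oldest defines $h$ as the logarithm of the solution of the multiplicative stochastic heat equation \cite{BG97}. It leads to short proofs for those models which are linearized by an exponential transform \cite{Gar88}. Energy solutions \cite{GJ14,GP18} need no such identity, but rely on an explicit invariant measure. The pathwise theories \cite{Hai13,Hai14,GP17} need neither. In return, a solution theory and an enhanced noise have to be constructed on the lattice, uniformly in the mesh.

Cannizzaro and Matetski \cite{CM18} took the third route for the following schemes. Let $\T=\R/\Z$, $\eps=1/N$ and $\T_\eps=\eps\Z/\Z$. For $(t,x)\in\eps^2\Z\times\T_\eps$, let $\xi^\eps(t,x)$ be the average of $\xi$ over the rectangle with sides $\eps^2$ and $\eps$ centred at $(t,x)$. Consider
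\begin{equation}\label{e:scheme}
\eps^{-2}\bigl(u^\eps(t+\eps^2)-u^\eps(t)\bigr)=\bigl(\Delta_\eps u^\eps+D_{x,\eps}B_\eps(u^\eps,u^\eps)+D_{x,\eps}\xi^\eps\bigr)(t)\;,\qquad u^\eps(0)=u_0^\eps\;.
\end{equation}
The finite range operators $\Delta_\eps$, $D_{x,\eps}$ and $B_\eps$ are described in Section~\ref{s:setting}. On smooth functions they approximate $\sigma\Delta$, $\partial_x$ and $\chi$ times the product, for normalization constants $\sigma>0$ and $\chi\ne0$. Our purpose is to prove the main theorem of \cite{CM18} by the first route, although the exponential does not linearize \eqref{e:scheme}. The distances in the statement are those of \cite{CM18} and are recalled below.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:ops} hold and let $\eta>-1$. Let $u_0^\eps$ be random functions on $\T_\eps$, independent of $\xi^\eps$, and suppose that $\|u_0^\eps,u_0\|^{(\eps)}_{\CC^\eta}\to0$ in probability for some $u_0\in\CC^\eta$. Then, for every $\alpha<-\frac12$ and every $T<\infty$,
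\[
\lim_{\eps\to0}\|u^\eps,u\|^{(\eps)}_{\CC^\alpha_{\eta,T}}=0
\]
in probability, where $u$ is the solution of
\begin{equation}\label{e:SBE}
\partial_t u=\sigma\Delta u+\chi\,\partial_x u^2+C\,\partial_x u+\partial_x\xi\;,\qquad u(0)=u_0\;.
\end{equation}
The constant $C$ depends only on the three discrete operators and is given by \eqref{e:C}.
\end{theorem}

In particular, the stopping time $T_\infty$ of \cite[Thm.~1.1]{CM18} can be taken infinite, and $\eps$ need not be dyadic. The meaning of \eqref{e:SBE} is recalled in Section~\ref{s:CH}. The limit is written in \cite{CM18} with $\sigma=\chi=1$; see Remark~\ref{r:norm}.

\begin{remark}
For the Zabusky-type (or Sasamoto--Spohn) scheme singled out in \cite{CM18}, the operator $f\mapsto D_{x,\eps}B_\eps(1,f)$ is the centred difference. Its symbol is purely imaginary, so \eqref{e:C} gives $C=0$.
\end{remark}

The proof rests on the following observations.
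\begin{itemize}
\item In lattice units, the increments of the height $h$ and the noise have size about $\eps^{1/2}$, and there are about $\eps^{-2}$ time steps. Hence only the terms of order at most four matter in the Taylor expansion of one step of $e^h$.

\item The terms of order four, and gradients of terms of order two, contribute at order one. A law of large numbers is enough to treat them, and at this precision the slope may be replaced by the solution of the linear equation. They produce a shift of the height and a transport term.

\item The other terms of order two and three are too large for this, and we remove them by two correctors. The first is obtained by dividing trigonometric polynomials. The second is a sum along the discrete heat flow.

\item These steps use only a bound on $h$ and on its $\frac12$-H\"older seminorm. The linear equation which results from them returns a better bound, so a stopping time closes the argument. There is no fixed point problem to solve and no family of trees to renormalize and estimate.
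\end{itemize}

We finish with earlier work. The proof in \cite{CM18} builds on the discrete regularity structures of \cite{HM18}, which were developed further in \cite{EH19,BN22}. For discretizations in space only, convergence and the transport term were obtained in \cite{GP17} by paracontrolled calculus. The use of a Cole--Hopf transform which is only approximately linear is not new. Dembo and Tsai \cite{DT16} apply it to exclusion processes, with errors which are gradients or vanish on average. Yang \cite{Yan22,Yan23,Yan26} has extended that method considerably, using stopping times for the regularity of the height together with Boltzmann--Gibbs principles based on explicit equilibrium measures; see also \cite{FQ15,GP18}.

The closest work to ours is that of Adhikari and Chatterjee \cite{AC24}, who also expand to fourth order and show that the quartic term only shifts the height (see \cite{LLWZ26} for a subcritical analogue). They allow general noises and nonlinearities, but their recursion is symmetric and nearest-neighbour, and it starts from flat data. It agrees with a directed polymer up to third order, so the two terms which we have to remove are absent. Our correctors are instances of the perturbed test function method \cite{PSV77}, and Lemma~\ref{l:Phi} is a fluctuation--dissipation decomposition in the spirit of \cite{Var93}. What we add is that for \eqref{e:scheme} both correctors are explicit and can be estimated from the H\"older bound alone.

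\begin{plan}
Section~\ref{s:prelim} lists the classical results which we use. In Section~\ref{s:discrete} we introduce the corrected transform and state the equation it satisfies, Proposition~\ref{p:main}. Section~\ref{s:heat} contains the heat kernel estimates, and Section~\ref{s:errors} the proof of that proposition. Theorem~\ref{t:main} is deduced in Section~\ref{s:conv}. The appendix, which is not needed for the convergence, evaluates $C$.
\end{plan}

\subsection*{Spaces and conventions}

Functions on the torus are identified with periodic functions. For $\alpha<0$, let $\varphi$ range over the functions supported in $[-1,1]$ with $\CC^r$ norm at most one, where $r>-\lfloor\alpha\rfloor$ is a fixed integer, and put $\varphi_x^\lambda=\lambda^{-1}\varphi((\cdot-x)/\lambda)$. A distribution $f$ lies in $\CC^\alpha$ if $|\langle f,\varphi^\lambda_x\rangle|\lesssim\lambda^\alpha$ for $\lambda\in(0,1]$. We set
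\begin{align*}
\|f^\eps,f\|^{(\eps)}_{\CC^\alpha}&=\sup_\varphi\,\sup_{x\in\eps\Z}\,\sup_{\lambda\in[\eps,1]}\lambda^{-\alpha}\Bigl|\eps\sum_{y\in\eps\Z}f^\eps(y)\varphi_x^\lambda(y)-\langle f,\varphi_x^\lambda\rangle\Bigr|\;,\\
\|f^\eps,f\|^{(\eps)}_{\CC^\alpha_{\eta,T}}&=\sup_{t\in\eps^2\Z\cap(0,T]}(t\wedge1)^{-(\eta\wedge0)/2}\,\|f^\eps(t),f(t)\|^{(\eps)}_{\CC^\alpha}\;.
\end{align*}
Throughout, $T$ is fixed and $\theta=(\eta+1)\wedge\frac12$. We use the hypothesis on the initial data only with the exponent $\theta-1\le\eta$ in place of $\eta$, so the case $\eta\ge0$ needs no separate treatment.

In lattice units, space is $\Z_N=\Z/N\Z$ and time is an integer $0\le n\le n_T=\lfloor T\eps^{-2}\rfloor$. We write $\jp n=n+1$ and
\[
\Sh_yf=f(\cdot+y)\;,\quad \nabla_y=\Sh_y-1\;,\quad \nabla=\nabla_1\;,\quad \rho\star f=\sum_y\rho(y)\Sh_yf\;,\quad \hat\rho(k)=\sum_y\rho(y)e^{iky}\;.
\]
Note that $\nabla_y=\nabla\Sigma_y$, where $\pm\Sigma_y$ is a sum of $|y|$ shifts. The norms $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ refer to the counting measure on $\Z_N$, kernels on $\Z$ being periodized first. We also use
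\[
[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^{1/2}}\;,\qquad \|f\|_{(n)}=\jp n^{-1/4}\|f\|_\infty+[f]\;.
\]

All estimates are for $\eps$ small enough, with implicit constants uniform in $\eps$ and in the space and time variables. For random $Y$ and deterministic $y$, we write $Y\prec y$ or $Y=\CO(y)$ if
\[
\|Y\|_{L^q(\Omega)}\lesssim_{q,\kappa}\eps^{-\kappa}y\qquad\text{for all }q<\infty,\ \kappa>0\;.
\]
This is a moment version of the stochastic domination of \cite{EKY13}. It absorbs powers of $\log\eps$, and it is stable under sums, products, conditional expectations and maxima over polynomially many indices. At time $n$, we abbreviate $\CO(\jp n^{-1/100}y)$ to $\CO_*(y)$.

\section{Elements of stochastic analysis}\label{s:prelim}

\subsection{The Cole--Hopf solution}\label{s:CH}

Put $\beta=\chi/\sigma$. For $b\in\R$, let $\CG_t$ be the heat kernel on $\T$ given by $\int\CG_t(y)e^{iky}dy=e^{(-\sigma k^2+ibk)t}$, $k\in2\pi\Z$. The It\^o equation $\partial_t\CZ=\sigma\Delta\CZ+b\,\partial_x\CZ+\beta\CZ\xi$ means
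\begin{equation}\label{e:SHE}
\CZ(t,x)=\int_\T\CG_t(y-x)\CZ(0,y)\,dy+\beta\int_0^t\!\!\int_\T\CG_{t-s}(y-x)\CZ(s,y)\,\xi(ds\,dy)\;.
\end{equation}
For a continuous and strictly positive initial condition, it has a unique adapted solution with locally bounded second moments. The solution is continuous on $[0,T]\times\T$, both almost surely and in $L^2(\Omega)$. The last term of \eqref{e:SHE} is almost surely H\"older continuous in $x$ with any exponent below $\frac12$, uniformly in $t\le T$ \cite{Wal86}. Moreover $\CZ$ is almost surely strictly positive \cite{Mue91}. These facts are usually stated for $b=0$. The shear $x\mapsto x+bt$, which preserves white noise, gives the general case.

\begin{definition}\label{d:sol}
Let $m=\beta\int_\T u_0$ and let $\mathfrak h_0$ be the primitive of $\beta u_0-m$ with mean zero. Let $\CZ$ solve \eqref{e:SHE} with $b=2\sigma m+C$ and $\CZ(0)=e^{\mathfrak h_0}$. The solution of \eqref{e:SBE} is
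\[
u=\beta^{-1}\partial_xH\;,\qquad H(t,x)=\log\CZ(t,x)+mx\;.
\]
\end{definition}

\begin{remark}
This is the usual solution of SBE, and it is well known that the pathwise theories produce the same process \cite{Hai13,HP15,GP17}. In particular, the solution in \cite{CM18} is the limit of the classical solutions driven by a symmetric mollification of $\xi$, and that limit is the Cole--Hopf solution; see Theorem~1.1 and the last remark of the introduction in \cite{HP15}. We use this fact only to compare our statement with that of \cite{CM18}. It plays no role in the proof.
\end{remark}

\subsection{Two moment inequalities}

Let $2\le q<\infty$. For martingale differences $d_i$, Burkholder's inequality \cite{Bur73} and Minkowski's inequality give
\begin{equation}\label{e:BDG}
\Bigl\|\sum_id_i\Bigr\|_{L^q}^2\lesssim_q\sum_i\|d_i\|_{L^q}^2\;.
\end{equation}
Let $W$ be a centred Gaussian vector with covariance matrix at most $v\,\mathrm{Id}$, and let $f$ be a polynomial with gradient $Df$. The Gaussian Poincar\'e inequality \cite[Thm.~2.2]{Pis86} states that, uniformly in the dimension and with $|\cdot|$ the Euclidean norm,
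\begin{equation}\label{e:Poincare}
\|f(W)-\E f(W)\|_{L^q}\lesssim_q v^{1/2}\,\bigl\|\,|Df(W)|\,\bigr\|_{L^q}\;.
\end{equation}

\section{Analysis of the discrete equation}\label{s:discrete}

\subsection{The discrete setting}\label{s:setting}

Identifying $\T_\eps$ with $\Z_N$, the operators in \eqref{e:scheme} are
\[
\Delta_\eps=\eps^{-2}(P-1)\;,\quad Pf=p\star f\;,\qquad D_{x,\eps}f=\eps^{-1}\varpi\star f\;,\qquad B_\eps(f,f')=\sum_{y,y'}\mu(y,y')\,\Sh_yf\,\Sh_{y'}f'\;.
\]

\begin{assumption}\label{a:ops}
The real kernels $p,\varpi$ on $\Z$ and $\mu$ on $\Z^2$ have finite support, and
\begin{enumerate}
\item $p$ is even, $\sum p(y)=1$, $\sum y^2p(y)=2\sigma>0$, and $|\hat p(k)|<1$ for $k\notin2\pi\Z$;
\item $\sum\varpi(y)=0$ and $\sum y\,\varpi(y)=1$;
\item $\mu(y,y')=\mu(y',y)$ and $\chi=\sum\mu(y,y')\neq0$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{r:norm}
No kernel is assumed to be nonnegative. In \cite{CM18}, $p=\delta_0+\nu/(2\bar\nu)$, where $\nu$ is even, has mass zero, second moment $2$ and total variation $\bar\nu$, and $\hat\nu$ vanishes only on $2\pi\Z$. Then $\hat\nu$ is negative elsewhere, so $\frac12\le\hat p<1$ there, and our first condition holds with $\sigma=1/(2\bar\nu)$. This factor is not displayed in the limit equation of \cite{CM18}. The normalization $\chi=1$ is also left implicit there, and it is needed for the limit to have the nonlinearity $\partial_xu^2$. Keeping both constants covers every choice of normalization.
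\end{remark}

Until the last step of Section~\ref{s:conv}, the initial data are deterministic. By the second condition, $\varpi\star f=\nabla(A\star f)$ for a finitely supported kernel $A$ of mass one. The variables $\xi_n(x)=\eps^{3/2}\xi^\eps(\eps^2n,\eps x)$ are independent standard Gaussians. We let $\CF_n$ be generated by $\xi$ up to time $\eps^2(n-\frac12)$, and set
\[
m^\eps=\beta\eps\sum_{x\in\T_\eps}u_0^\eps(x)\;,\quad g_n=\beta\eps\,u^\eps(\eps^2n,\eps\,\cdot)-\eps m^\eps\;,\quad\zeta_n=\beta\eps^{1/2}A\star\xi_n\;,\quad Q(f)=\beta^{-1}A\star B_\eps(f,f)\;.
\]
Our choice of $\beta$ gives $Q(1)=\sigma$, and \eqref{e:scheme} becomes
\begin{equation}\label{e:g}
g_{n+1}=Pg_n+\nabla Q(g_n+\eps m^\eps)+\nabla\zeta_n\;.
\end{equation}
Since $g_0$ has mean zero, $g_0=\nabla h_0$ for a unique $h_0$ with mean zero. Then $g_n=\nabla h_n$, where
\begin{equation}\label{e:h}
h_{n+1}=Ph_n+Q(g_n+\eps m^\eps)+\zeta_n-\eps c_\star-c_n\;.
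\end{equation}
The deterministic constants $c_\star$ and $c_n$ do not affect $u^\eps$. They will be chosen below, with $|c_\star|\lesssim1$ and $|c_n|\le\eps^{7/4}$.

\begin{lemma}\label{l:initial}
We have $m^\eps\to m$, $\|h_0-\mathfrak h_0(\eps\,\cdot)\|_\infty\to0$ and $|h_0(x)-h_0(y)|\lesssim(\eps|x-y|)^\theta$.
\end{lemma}

\begin{proof}
The measures $\eps\sum_xu_0^\eps(x)\delta_x$ converge to $u_0$ as distributions, whence $m^\eps\to m$. Their pairings with $\varphi^\lambda_x$ are $\lesssim\lambda^{\theta-1}$ for $\lambda\in[\eps,1]$. On the grid, the indicator of an interval of length $l\in[\eps,1]$ is a difference of two smooth steps of width $\eps$. Telescoping over the width writes it as a sum of bounded multiples of functions $\lambda\varphi^\lambda_x$, with boundedly many terms for each dyadic scale $\lambda\in[\eps,l]$. Summing $\lambda^\theta$ over these scales gives the H\"older bound. The uniform convergence follows from the Arzel\`a--Ascoli theorem.
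\end{proof}

\subsection{The corrected Cole--Hopf transform}

A \emph{form of weight $d$} is a linear combination $F=F(g,\zeta)$, with deterministic coefficients, of monomials
\[
\eps^j\,\Sh_{y_1}f_1\cdots\Sh_{y_i}f_i\;,\qquad i+2j=d\;,\quad y_1,\dots,y_i\in\Z\;,\quad f_1,\dots,f_i\in\{g,\zeta\}\;.
\]
Its norm $\|F\|$ is the sum of the absolute values of the coefficients. We call $F$ \emph{local} if it does not involve $\eps$ and its coefficients decay exponentially in $(y_1,\dots,y_i)$. For instance, $\nabla_yh=\Sigma_yg$ and $(P-1)h$ are local linear forms in $g$. Products and compositions of local forms are local. A homogeneous form in $g$ and its symmetric polarization are denoted by the same letter.

The \emph{symbol} of a quadratic form $F(g)=\sum f(y,y')\,\Sh_yg\,\Sh_{y'}g$, with $f$ symmetric, is $\hat F(k)=\sum f(y,y')e^{ik(y-y')}$.

\begin{lemma}\label{l:Phi}
There are local quadratic forms $\Phi$ and $G$ such that, whenever $g=\nabla h$,
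\begin{equation}\label{e:FD}
Q(g)+\tfrac12\bigl((P-1)h\bigr)^2-\tfrac12\sum_yp(y)(\nabla_yh)^2+\Phi(Pg)-P\Phi(g)=\nabla G(g)\;.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_yp(y)|e^{iky}-1|^2=2(1-\hat p)$, the left-hand side has the symbol
\[
\hat Q-(1-\hat p^2)\Bigl(\frac1{2|e^{ik}-1|^2}+\hat\Phi\Bigr)\;,
\]
which vanishes if
\begin{equation}\label{e:Phi}
\hat\Phi=\frac{\hat Q}{1-\hat p^2}-\frac1{2|e^{ik}-1|^2}\;.
\end{equation}
Both fractions are even, periodic and real analytic away from $2\pi\Z$. Their poles cancel, because $\hat Q(0)=\sigma$ and $1-\hat p^2=2\sigma k^2+O(k^4)$. Hence the Fourier coefficients $\phi$ of \eqref{e:Phi} decay exponentially, and we take $\Phi(g)=g\,(\phi\star g)$.

Let $f$ be the symmetric kernel of the left-hand side of \eqref{e:FD}. As the symbol vanishes, $\sum_yf(y,y+r)=0$ for each $r$. The form therefore equals $\sum_{y,r}f(y,y+r)\nabla_y(g\,\Sh_rg)$, and $G(g)=\sum_{y,r}f(y,y+r)\Sigma_y(g\,\Sh_rg)$ is as required.
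\end{proof}

We now fix $c_\star$ and define the corrected transform by
\begin{equation}\label{e:Z}
\eps c_\star=\E\bigl[\tfrac12\zeta_n^2+\Phi(\nabla\zeta_n)\bigr]\;,\qquad Z_n=e^{h_n}\bigl(1+\Phi(g_n)\bigr)\;.
\end{equation}

\subsection{A stopping time and the linear equation}

Let $\delta=\theta/500$ and
\[
a_n=\eps^{\theta-\delta}\jp n^{\theta/2-1/4}\;.
\]
Up to the factor $\eps^{-\delta}$, this is the bound on $[h_n]$ which the heat flow would give. Since $\jp n\lesssim\eps^{-2}$, we have for $i\le n$
\begin{equation}\label{e:a}
\eps^{1/2-\delta}\lesssim a_n\lesssim\eps^{2\delta}\jp n^{3\delta/2-1/4}\le\eps^{2\delta}\jp n^{-1/5}\;,\qquad a_i\jp i^{1/4}\le a_n\jp n^{1/4}\;.
\end{equation}
Fix $\Lambda>\sup|\mathfrak h_0|+1$, on which implicit constants may depend, and set
\[
\tau=n_T\wedge\min\{n:\ \|h_n\|_\infty>\Lambda\ \text{ or }\ [h_n]>a_n\}\;.
\]
Lemma~\ref{l:initial} gives $\tau\ge1$.

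\emph{In Sections~\ref{s:heat} and~\ref{s:errors}, every estimate on the step from $n$ to $n+1$ is understood after multiplication by the indicator of $\{n<\tau\}\in\CF_n$.} We drop the index $n$ from $a,g,h,\zeta,Z$ when no confusion can arise. With this convention,
\[
|g|\le a\;,\qquad\zeta=\CO(a)\;,\qquad\eps\lesssim a^2\;,\qquad|Z|\lesssim1\;,\qquad[Z]\lesssim a\;.
\]
Thus a form of weight $d$ is $\CO(\|F\|a^d)$. Also, by \eqref{e:a}, anything which is $\CO(a^{d+1})$ is $\CO_*(a^d)$.

Given a bounded family of real numbers $b^\eps$, put
\[
\tilde P=P+\eps b^\eps\nabla\;,\qquad\CI(R)_n=\sum_{i<n}\tilde P^{\,n-1-i}R_i\,\one_{i<\tau}\;.
\]

\begin{definition}
A random field $R=(R_n)$ is \emph{negligible} if, for every bounded family $b^\eps$,
\[
\one_{n\le\tau}\,\|\CI(R)_n\|_{(n)}\prec\eps^{2\delta}a_n\;.
\]
We write $R\simeq R'$ if $R-R'$ is negligible.
\end{definition}

The contribution of a negligible field is thus small compared with the threshold $a_n$ in the seminorm $[\,\cdot\,]$, and it is $\CO(\eps^\delta)$ in the supremum norm. The next proposition is the main step of the paper. It is proved in Section~\ref{s:errors}.

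\begin{proposition}\label{p:main}
There are deterministic numbers $|c_n|\le\eps^{7/4}$ and $b^\eps$, independent of $\Lambda$, such that
\[
Z_{n+1}-PZ_n\simeq\eps b^\eps\,\nabla Z_n+Z_n\zeta_n\;.
\]
Moreover $b^\eps\to2\sigma m+C$, where $C$ depends only on $p$, $\varpi$ and $\mu$.
\end{proposition}

\section{Discrete heat kernel and convolution estimates}\label{s:heat}

Let $p_j^{(r)}$ be the kernel on $\Z$ of $\nabla^r\tilde P^j$, and let $p_j=p_j^{(0)}$. Everything below applies to $P$, by taking $b^\eps=0$.

\begin{lemma}\label{l:kernel}
For $j\lesssim\eps^{-2}$, $0\le r\le3$ and $s\in[0,1]$,
\[
\sum_{y\in\Z}|y|^s|p_j^{(r)}(y)|\lesssim\jp j^{(s-r)/2}\;,\qquad\|p_j^{(r)}\|_2\lesssim\jp j^{-r/2-1/4}\;.
\]
In particular, $\|\nabla\tilde P^jf\|_\infty\lesssim\jp j^{(s-1)/2}$ if $|f(x)-f(y)|\le|x-y|^s$ for all $x\ne y$.
\end{lemma}

\begin{proof}
The multiplier of $\tilde P$ is $w(k)=\hat p(k)+\eps b^\eps(e^{ik}-1)$. As $\hat p$ is real, $|w|^2=\hat p^2+O(\eps k^2)$, so $|w(k)|\le e^{-ck^2}$ on $[-\pi,\pi]$ for some $c>0$. Moreover $j|w'(k)|\lesssim j(|k|+\eps)\lesssim\sqrt j\,(1+\sqrt j|k|)$, and the higher derivatives of $w$ are bounded. By Leibniz's rule,
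\[
\bigl|\partial_k^l\bigl((e^{ik}-1)^rw(k)^j\bigr)\bigr|\lesssim\jp j^{(l-r)/2}e^{-cjk^2/2}\;,\qquad 0\le l\le3\;.
\]
Fourier inversion and three integrations by parts give $|p_j^{(r)}(y)|\lesssim\jp j^{-(r+1)/2}(1+|y|\jp j^{-1/2})^{-3}$, which implies the first bound. Since $\sqrt j\lesssim N$, the periodized kernel is still $\lesssim\jp j^{-(r+1)/2}$, and the second bound follows from $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$. The last assertion holds because $p_j^{(1)}$ has mass zero.
\end{proof}

We call $R$ a \emph{martingale field} if $\one_{n<\tau}R_n$ is $\CF_{n+1}$-measurable and has conditional mean zero given $\CF_n$.

\begin{lemma}\label{l:conv}
Let $q\ge2$ and let $R$ be a martingale field such that $\|\rho\star R_n(x)\|_{L^q}\le\|\rho\|_2$ for all deterministic $\rho$. Then
\[
\|\CI(R)_n(x)-\CI(R)_{n'}(x')\|_{L^q}\lesssim_q|n-n'|^{1/4}+|x-x'|^{1/2}\;.
\]
\end{lemma}

\begin{proof}
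Since $p$ is even with mass one, $P-1$ is $\nabla^2$ composed with a finite convolution. Lemma~\ref{l:kernel} then gives $\|p_{j+1}-p_j\|_2\lesssim\jp j^{-5/4}$, and therefore
\[
\|\nabla_yp_j\|_2\lesssim\jp j^{-1/4}\bigl(1\wedge|y|\jp j^{-1/2}\bigr)\;,\qquad\|p_{j+i}-p_j\|_2\lesssim\jp j^{-1/4}\bigl(1\wedge i\jp j^{-1}\bigr)\;.
\]
The sums over $j$ of the squares are $\lesssim|y|$ and $\lesssim\sqrt i$ respectively. Also $\sum_{j<i}\|p_j\|_2^2\lesssim\sqrt i$. We conclude by \eqref{e:BDG}.
\end{proof}

\begin{lemma}\label{l:neg}
The following fields are negligible:
\begin{enumerate}
\item[(i)] $\CO_*(a^4)$, $\ \nabla\CO_*(a^2)$ and $\ \nabla^2\CO(\eps^{2\delta}a)$;
\item[(ii)] martingale fields which are $\CO_*(a^2)$;
\item[(iii)] martingale fields such that $\rho\star R_n\prec\eps^{1/2}a\|\rho\|_2$, uniformly in deterministic $\rho$;
\item[(iv)] $V_{n+1}-V_n$, provided both $V_n$ and $V_{n+1}$ are $\CO(a_n^2)$ on $\{n<\tau\}$.
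\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{l:kernel} and the inequality $[f]^2\le2\|f\|_\infty\|\nabla f\|_\infty$ yield
\begin{equation}\label{e:smooth}
\|\tilde P^j\nabla^rf\|_{(n)}\lesssim\jp j^{-r/2-1/4}\|f\|_\infty\;,\qquad j\le n\;,\quad r=0,1,2\;.
\end{equation}

(i) By \eqref{e:a} and $\frac92\delta<\frac1{100}$, the three fields are of the form $\nabla^rR$, $r=0,1,2$, with
\begin{equation}\label{e:R}
R_i\prec\eps^{2\delta}a_n\jp n^{1/4}\jp i^{-e_r}\quad(i<n)\;,\qquad(e_0,e_1,e_2)=(1,\tfrac12,\tfrac14)\;.
\end{equation}
In each case $\sum_{i<n}\jp i^{-e_r}(n-i)^{-r/2-1/4}\prec\jp n^{-1/4}$, as one sees by splitting the sum at $n/2$.

(ii) Here $R_i$ satisfies \eqref{e:R} with exponent $\frac12$. Apply \eqref{e:BDG} to the values and the spatial increments of $\CI(R)_n$, and bound each summand by \eqref{e:smooth} with $r=0$. The claim follows from $\sum_{i<n}\jp i^{-1}(n-i)^{-1/2}\prec\jp n^{-1/2}$.

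(iii) Since $\CI(R)_0=0$ and $a\lesssim\eps^{2\delta}$, Lemma~\ref{l:conv} gives $\|\CI(R)_n\|_{(n)}\prec\eps^{2\delta+1/2}\lesssim\eps^{2\delta}a_n$.

(iv) Write $V_{n+1}-V_n=(V_{n+1}-\tilde PV_n)+(P-1)V_n+\eps b^\eps\nabla V_n$. The last two terms are covered by (i). On $\{n\le\tau\}$, the operator $\CI$ maps the first to $V_n-\tilde P^nV_0$. There $\|V_n\|_{(n)}\lesssim\|V_n\|_\infty\prec a_n^2$, and $\|\tilde P^nV_0\|_{(n)}\prec\jp n^{-1/4}a_0^2\le a_0a_n$ by \eqref{e:smooth}. Both are $\CO(\eps^{2\delta}a_n)$.
\end{proof}

\section{Analysis of the error terms}\label{s:errors}

\subsection{A law of large numbers}

Let $X_n=\sum_{j\ge0}P^j\nabla\zeta_{n-1-j}$ be the stationary solution of $X_{n+1}=PX_n+\nabla\zeta_n$. It is independent of $\zeta_n$. Its covariance operator on $\Z_N$ vanishes on constants, and its other eigenvalues are
\begin{equation}\label{e:spec}
\eps\,\beta^2|\hat A(k)|^2\,\frac{|e^{ik}-1|^2}{1-\hat p(k)^2}\lesssim\eps\;,\qquad k\in2\pi\eps\Z\setminus2\pi\Z\;.
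\end{equation}
Thus $(X_n,\zeta_n)$ is a Gaussian vector with covariance $\lesssim\eps\,\mathrm{Id}$, and Lemma~\ref{l:kernel} gives
\begin{equation}\label{e:gauss}
P^jX_n\prec\eps^{1/2}\jp j^{-1/4}\;,\qquad P^j\nabla\zeta_n\prec\eps^{1/2}\jp j^{-3/4}\;.
\end{equation}
By the same lemma and the definition of $\tau$,
\begin{equation}\label{e:Pg}
|P^jg|\lesssim a\jp j^{-1/4}\wedge\jp j^{-1/2}\;.
\end{equation}
For a form $F$ of weight $d$ we put $\bar F=\E F(X_n,\zeta_n)$. This is a constant, and $|\bar F|\lesssim\|F\|\eps^{d/2}$.

\begin{lemma}\label{l:LLN}
Uniformly over forms $F$ of weight $d\le4$ and deterministic kernels $\rho$,
\[
\rho\star\bigl(F(g,\zeta)-\bar F\bigr)\prec\|F\|\,a^d\bigl(\|\rho\|_2+\jp n^{-1/20}\|\rho\|_1\bigr)\;.
\]
\end{lemma}

\begin{proof}
Let $j=\lfloor(n/2)^{1/5}\rfloor$, so that $a_i\lesssim a_n$ for $n-j\le i\le n$. By \eqref{e:g}, \eqref{e:gauss}, \eqref{e:Pg} and \eqref{e:a},
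\begin{align*}
g_n-X_n&=P^j(g_{n-j}-X_{n-j})+\sum_{i<j}P^i\nabla Q(g_{n-1-i}+\eps m^\eps)\\
&\prec a\jp j^{-1/4}+a^2\jp j^{1/2}\lesssim a\jp n^{-1/20}\;.
\end{align*}
Hence $F(g,\zeta)-F(X,\zeta)\prec\|F\|a^d\jp n^{-1/20}$, which accounts for the second term.

If $F$ is a monomial with $i\ge1$ factors, the gradient of $\rho\star F(X,\zeta)(x)$ with respect to $(X,\zeta)$ has Euclidean norm at most $i\,\eps^{(d-i)/2}\|\rho\|_2(\|X\|_\infty+\|\zeta\|_\infty)^{i-1}$. So \eqref{e:Poincare} gives $\rho\star(F(X,\zeta)-\bar F)\prec\eps^{d/2}\|\rho\|_2$. It remains to sum over the monomials.
\end{proof}

We call a linear form $L(g)=\sum_yl(y)\Sh_yg$ \emph{admissible} if $\sum_y(1+|y|)|l(y)|\prec1$.

\begin{lemma}\label{l:replace}
\begin{enumerate}
\item[(a)] If $F_n$ has weight $4$ and $\|F_n\|\prec\jp n^{1/25}$, then $ZF_n\simeq\bar F_nZ$.
\item[(b)] We have $\nabla(ZG(g))\simeq\bar G\,\nabla Z$.
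\item[(c)] If $L$ is admissible, then $\eps ZL(g)\simeq\eps L(1)\nabla Z+ZF$ for a form $F$ of weight $4$ with $\|F\|\prec1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ have weight $d$, put $W=F(g,\zeta)-\bar F$, and let $\rho$ be the uniform probability on $\{1,\dots,\lfloor\jp n^{1/10}\rfloor\}$. Decompose
\[
ZW=Z\,(\rho\star W)+\bigl(\rho\star(ZW)-Z\,(\rho\star W)\bigr)-\nabla\sum_y\rho(y)\Sigma_y(ZW)\;.
\]
The first term is bounded by Lemma~\ref{l:LLN}, with $\|\rho\|_2\lesssim\jp n^{-1/20}$. For the second, $|\nabla_yZ|\lesssim a\jp n^{1/20}\lesssim\jp n^{-1/20}$ on the support of $\rho$. Therefore
\[
ZW=\CO\bigl(\|F\|a^d\jp n^{-1/20}\bigr)+\nabla\CO\bigl(\|F\|a^d\jp n^{1/10}\bigr)\;.
\]
In case (a) this is $\CO_*(a^4)+\nabla\CO_*(a^2)$, because $\frac1{20}-\frac1{25}=\frac1{100}$ and $a^2\lesssim\jp n^{-2/5}$. For $F=G$, its gradient is $\nabla\CO_*(a^2)+\nabla^2\CO(\eps^{2\delta}a)$. So (a) and (b) follow from Lemma~\ref{l:neg}(i).

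For (c), write $L(g)=L(1)g+\nabla L'(g)$, where $L'=\sum_yl(y)\Sigma_y$ has norm $\prec1$. By \eqref{e:Z}, $\nabla Z=Z(g+\frac12g^2+\nabla\Phi(g))+\CO(a^3)$. Combining this with $\nabla(ZL')=Z\nabla L'+\nabla Z\,\Sh_1L'$, we get
\[
ZL(g)=L(1)\nabla Z+\nabla\bigl(ZL'(g)\bigr)-Z\Bigl(L(1)\bigl(\tfrac12g^2+\nabla\Phi(g)\bigr)+g\,\Sh_1L'(g)\Bigr)+\CO(a^3)\;.
\]
After multiplication by $\eps\lesssim a^2$, the second and the last term are $\nabla\CO(a^3)$ and $\CO(a^5)$, hence negligible.
\end{proof}

\subsection{Expansion of one step}

Put $\ell=(P-1)h+\zeta$ and $g'=Pg+\nabla\zeta$. Both are local linear forms. By \eqref{e:g}, \eqref{e:h} and \eqref{e:Z},
\begin{equation}\label{e:ratios}
\frac{Z_{n+1}}Z=e^{\ell+Q(g+\eps m^\eps)-\eps c_\star-c_n}\,\frac{1+\Phi\bigl(g'+\nabla Q(g+\eps m^\eps)\bigr)}{1+\Phi(g)}\;,\qquad\frac{\Sh_yZ}Z=e^{\nabla_yh}\,\frac{1+\Sh_y\Phi(g)}{1+\Phi(g)}\;.
\end{equation}
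We insert these in $Z^{-1}\bigl(Z_{n+1}-PZ-\nabla(ZG(g))\bigr)$ and expand up to weight four. The factor $e^{-c_n}$ contributes $-c_n+\CO(a\eps^{7/4})=-c_n+\CO_*(a^4)$. Since $|\Phi(g)|\le\frac12$, the Taylor remainder is $\lesssim(a+\|\zeta\|_\infty)^5e^{2\|\zeta\|_\infty}$, which is $\CO(a^5)$. There is no term of weight zero, and the term of weight one is $\zeta$. The term of weight two is
\[
M=Q(g)-\eps c_\star+\tfrac12\ell^2+\Phi(g')-\tfrac12\sum_yp(y)(\nabla_yh)^2-P\Phi(g)-\nabla G(g)\;,
\]
which by \eqref{e:FD} reduces to
\[
M=\zeta\,(P-1)h+2\Phi(Pg,\nabla\zeta)+\tfrac12\zeta^2+\Phi(\nabla\zeta)-\eps c_\star\;.
\]
By the choice of $c_\star$, this is a martingale field. Altogether,
\begin{equation}\label{e:expansion}
Z_{n+1}-PZ=Z(\zeta+M)+\nabla(ZG(g))+Z\bigl(W_3+2\eps m^\eps Q(1,g)-\eps c_\star\ell\bigr)+Z(W_4-c_n)+\CO_*(a^4)\;.
\end{equation}
Here $W_3(g,\zeta)$ is a local cubic form determined by $P$ and $Q$, and $W_4$ is a form of weight four with bounded norm. Their coefficients do not depend on $(c_n)$, and their values play no role in the convergence proof.

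\subsection{The cubic corrector}

The only term of \eqref{e:expansion} which is not covered by Lemmas~\ref{l:neg} and~\ref{l:replace} is $ZK(g)$, where $K(g)=W_3(g,0)$.

\begin{lemma}\label{l:cubic}
There are an admissible linear form $L_K$ and forms $F_n$ of weight four with $\|F_n\|\lesssim\jp n^{1/25}$, all independent of $m^\eps$ and $(c_n)$, such that
\[
ZK(g)\simeq\eps ZL_K(g)+ZF_n\;.
\]
Moreover $L_K(1)$ converges as $\eps\to0$.
\end{lemma}

\begin{proof}
Define
\[
\Psi_j(f)=P^j\bigl(K(P^jf)\bigr)\;,\qquad\Psi=\sum_{j<N^2}\Psi_j\;,\qquad\psi=\Psi(Pg)\;.
\]
For $f\in\{g,Pg\}$, Lemma~\ref{l:kernel} and \eqref{e:Pg} give
\begin{equation}\label{e:Psi}
|\Psi(f)|\lesssim\sum_j\bigl(a^3\jp j^{-3/4}\wedge\jp j^{-3/2}\bigr)\lesssim a^2\;,\qquad|\nabla\Psi(f)|\lesssim\sum_ja^3\jp j^{-5/4}\lesssim a^3\;,
\end{equation}
where the first sum is split at $j=a^{-4}$. Since $P\Psi_j(Pg)=\Psi_{j+1}(g)$ and $|\Psi_{N^2}(g)|\lesssim\eps^3$, telescoping gives $K(g)=\Psi(g)-P\psi+\CO(a^6)$. With $V_n=Z_n\Psi(g_n)$, this can be rewritten as
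\begin{equation}\label{e:four}
ZK(g)=(V_n-V_{n+1})+(\psi\,PZ-Z\,P\psi)+\psi\,(Z_{n+1}-PZ)+Z_{n+1}\bigl(\Psi(g_{n+1})-\psi\bigr)+\CO(a^6)\;.
\end{equation}

\emph{The second term of \eqref{e:four}.} Let $J_y=\psi\nabla_yZ-Z\nabla_y\psi$, which is $\CO(a^3)$ for fixed $y$ by \eqref{e:Psi}. Since $J_{-y}=-\Sh_{-y}J_y$ and $p$ is even,
\[
\psi\,PZ-Z\,P\psi=\sum_yp(y)J_y=-\sum_{y>0}p(y)\nabla_{-y}J_y=\nabla\CO(a^3)\simeq0\;.
\]

\emph{The third term.} By \eqref{e:expansion} and \eqref{e:Psi}, it equals
\[
\psi Z(\zeta+M)+\nabla\bigl(\psi ZG(g)\bigr)-\nabla\psi\;\Sh_1\bigl(ZG(g)\bigr)+\CO(a^5)\;.
\]
This is a martingale field of size $\CO(a^3)$, plus $\nabla\CO(a^4)+\CO(a^5)$. So it is negligible.

\emph{The fourth term.} By \eqref{e:g}, $g_{n+1}=Pg+\nabla\zeta+\nabla Q(g)+\nabla\CO(a^3)$. After applying $P^j$, these four summands are respectively
\begin{equation}\label{e:sizes}
\CO\bigl(a\jp j^{-1/4}\bigr)\;,\quad\CO\bigl(a\jp j^{-3/4}\bigr)\;,\quad\CO\bigl(a^2\jp j^{-3/4}+a^2\jp j^{-1/2}\jp n^{-1/20}\bigr)\;,\quad\CO\bigl(a^3\jp j^{-1/2}\bigr)\;.
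\end{equation}
The third bound is Lemma~\ref{l:LLN} for the kernel of $\nabla P^j$, which has mass zero. The others are \eqref{e:Pg}, \eqref{e:gauss} and Lemma~\ref{l:kernel}. Set
\[
\Theta_j=\Psi_j(g')-\Psi_j(Pg)\;,\qquad\Xi_j=3\Psi_j\bigl(g',g',\nabla Q(g)\bigr)\;.
\]
These are forms of weight three and four, with norms bounded uniformly in $j$. By trilinearity and \eqref{e:sizes},
\begin{gather}
\Psi_j(g_{n+1})-\Psi_j(Pg)=\Theta_j+\Xi_j+\CO\bigl(a^5\jp j^{-1}\bigr)\;,\notag\\
\Theta_j\prec a^3\jp j^{-5/4}\;,\qquad\Xi_j\prec a^4\bigl(\jp j^{-5/4}+\jp j^{-1}\jp n^{-1/20}\bigr)\;.\label{e:Theta}
\end{gather}
We sum over $j<N^2$, recalling that $\prec$ absorbs logarithms, and multiply by $Z_{n+1}=Z(1+\ell)+\CO(a^2)$. This gives
\begin{equation}\label{e:fourth}
Z_{n+1}\bigl(\Psi(g_{n+1})-\psi\bigr)=Z\sum_j\Theta_j+Z\sum_j(\ell\,\Theta_j+\Xi_j)+\CO(a^5)\;.
\end{equation}
By \eqref{e:Theta}, the terms with $j>\jp n^{1/25}$ in the second sum add up to $\CO_*(a^4)$. We let $F_n$ be the sum of the others.

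In the first sum, we may replace $\Theta_j$ by its conditional mean, since the total difference is a martingale field of size $\CO(a^3)$. Odd moments of $\zeta$ vanish. So, with $\mathsf k$ the symmetric kernel of $K$,
\[
\E[\Theta_j\,|\,\CF_n]=\eps L_j(g)\;,\qquad L_j(g)=3\sum_{y\in\Z^3}\mathsf k(y_1,y_2,y_3)\,\gamma_j(y_2-y_3)\,\Sh_{y_1}P^{2j+1}g\;,
\]
where $\gamma_j(y)=\eps^{-1}\E[P^j\nabla\zeta(0)\,P^j\nabla\zeta(y)]$. Lemma~\ref{l:kernel} gives $|\gamma_j|\lesssim\jp j^{-3/2}$. It then shows that the kernel $l_j$ of $L_j$ satisfies $\sum_y(1+|y|)|l_j(y)|\lesssim\jp j^{-1}$, so $L_K=\sum_{j<N^2}L_j$ is admissible. For fixed $j$ and $y$, the number $\gamma_j(y)$ is independent of $N$ once $N$ is large. Hence $L_K(1)$ converges, by dominated convergence.

\emph{The first term.} By \eqref{e:Psi}, \eqref{e:Theta} and \eqref{e:fourth}, both $V_n$ and $V_{n+1}$ are $\CO(a^2)$. So this term is negligible by Lemma~\ref{l:neg}(iv).
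\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
We go through \eqref{e:expansion}. Given $\CF_n$, the gradient of $\rho\star(ZM)(x)$ with respect to $\zeta$ has Euclidean norm $\lesssim\|\rho\|_2(a+\|\zeta\|_\infty)$. By \eqref{e:Poincare} and Lemma~\ref{l:neg}(iii), $ZM\simeq0$.

By Lemma~\ref{l:neg}(ii), the terms of weight three may be replaced by their conditional mean, which is
\[
K(g)+\eps L_\star(g)+2\eps m^\eps Q(1,g)\;.
\]
The linear form $L_\star$ comes from $-c_\star(P-1)h$ and from the monomials of $W_3$ with two factors $\zeta$. The covariances $\eps^{-1}\E[\zeta(0)\zeta(y)]$ are bounded and, for fixed $y$, eventually independent of $N$. Hence $L_\star$ is admissible and $L_\star(1)$ converges.

Put $L=L_K+L_\star+2m^\eps Q(1,\cdot)$. Lemma~\ref{l:cubic}, followed by the three parts of Lemma~\ref{l:replace}, gives
\[
Z_{n+1}-PZ\simeq Z\zeta+\bigl(\bar G+\eps L(1)\bigr)\nabla Z+(\bar F_n-c_n)Z\;,
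\]
where $F_n$ now denotes the sum of all the forms of weight four which have appeared. We have $\|F_n\|\prec\jp n^{1/25}$, and the coefficients of $F_n$ depend neither on $(c_n)$ nor on $\Lambda$. In particular $\bar F_n\prec\eps^{2-2/25}$, so we may choose $c_n=\bar F_n$. The claim follows with
\begin{equation}\label{e:b}
b^\eps=2\sigma m^\eps+\eps^{-1}\bar G+L_\star(1)+L_K(1)\;.
\end{equation}
By \eqref{e:spec}, $\eps^{-1}\bar G$ is a Riemann sum of a continuous function. Thus the last three terms of \eqref{e:b} converge, and we call their total limit $C$.
\end{proof}

\section{Convergence of the discrete solutions}\label{s:conv}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $c_n$ and $b^\eps$ from Proposition~\ref{p:main}, and $\CZ$ and $H$ from Definition~\ref{d:sol}.

\medskip\noindent\emph{Step 1: bounds up to $\tau$.} Let
\[
Y_n=\tilde P^ne^{h_0}+\CI(Z\zeta)_n\;.
\]
On $\{n\le\tau\}$ we have $Z_n-e^{h_n}=e^{h_n}\Phi(g_n)\prec a_n^2$; for $n=\tau$ this uses one step of \eqref{e:g} and \eqref{e:h}. Duhamel's formula, Proposition~\ref{p:main}, and \eqref{e:smooth} applied to $Z_0-e^{h_0}$ therefore give
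\begin{equation}\label{e:ZY}
\one_{n\le\tau}\bigl(\|Z_n-Y_n\|_{(n)}+\|e^{h_n}-Y_n\|_{(n)}\bigr)\prec\eps^{2\delta}a_n\;.
\end{equation}
By Lemmas~\ref{l:initial} and~\ref{l:kernel},
\begin{equation}\label{e:init}
|\nabla_y\tilde P^ne^{h_0}|\lesssim\eps^\theta\bigl(|y|^\theta\wedge|y|\jp n^{(\theta-1)/2}\bigr)\le\eps^\delta a_n|y|^{1/2}\;.
\end{equation}
Given $\CF_n$ and on $\{n<\tau\}$, the variable $\rho\star(Z\zeta)(x)$ is centred Gaussian with variance $\lesssim\eps\|\rho\|_2^2$. Lemma~\ref{l:conv} yields, for every $q$,
\begin{equation}\label{e:Kolm}
\|\CI(Z\zeta)_n(x)-\CI(Z\zeta)_{n'}(x')\|_{L^q}\lesssim_q(\eps^2|n-n'|)^{1/4}+(\eps|x-x'|)^{1/2}\;.
\end{equation}
Since $\eps^{1/2}\lesssim\eps^\delta a_n$, the last three bounds imply
\begin{equation}\label{e:better}
\max_{n\le\tau}\;[e^{h_n}]/a_n\prec\eps^\delta\;.
\end{equation}

\medskip\noindent\emph{Step 2: identification of the limit.} Let $t_n=\eps^2(n-\frac12)_+$ and $\CZ_n(x)=\CZ(t_n,\eps x)$, which is $\CF_n$-measurable. We claim that, in $L^2(\Omega)$ and uniformly in $n$ and $x$,
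\begin{equation}\label{e:consistent}
\CZ_n-\tilde P^ne^{h_0}-\sum_{i<n}\tilde P^{\,n-1-i}(\CZ_i\zeta_i)\longrightarrow0\;.
\end{equation}
For fixed $k\in2\pi\Z$, the multiplier of $\tilde P$ satisfies $w(\eps k)=1+\eps^2(-\sigma k^2+ibk+o(1))$. The operators $\tilde P^n$ are uniformly bounded in the supremum norm. Approximating $e^{\mathfrak h_0}$ by trigonometric polynomials, we see that $\tilde P^ne^{h_0}$ converges uniformly to the first term of \eqref{e:SHE}.

Next, let $\CG^\eps_t(y)$ equal the periodization of $\eps^{-1}p_j$ at $x$ when $\lfloor t\eps^{-2}\rfloor=j$ and $|y-\eps x|<\eps/2$. Its Fourier coefficients converge to those of $\CG_t$. By Parseval's identity on $\Z_N$ and the bound $|w(\eps k)|^j\lesssim e^{-ck^2t}$ for $|k|\le\pi N$, its norm in $L^2([0,T]\times\T)$ converges to that of $\CG$. Hence $\CG^\eps\to\CG$ in that space. Let $\CZ^\eps$ equal $\CZ_i(x)$ on the rectangle centred at $(\eps^2i,\eps x)$. For $n\ge1$, the sum in \eqref{e:consistent} at the point $x$ is
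\[
\beta\sum_zA(z)\int_{-\eps^2/2}^{t_n}\int_\T\CG^\eps_{t_n-s}(y-\eps z-\eps x)\,\CZ^\eps(s,y-\eps z)\,\xi(ds\,dy)\;.
\]
As $\sum A(z)=1$, the claim follows from It\^o's isometry, the continuity of translations in $L^2$, and the continuity of $\CZ$ in $L^2(\Omega)$.

Put $E_n=\max_x\E[(Z_n(x)-\CZ_n(x))^2\one_{n\le\tau}]$. By \eqref{e:ZY}, \eqref{e:consistent}, the orthogonality of martingale differences and Lemma~\ref{l:kernel},
\[
E_n\lesssim o(1)+\eps\sum_{i<n}(n-i)^{-1/2}E_i\;.
\]
Substituting this inequality into itself gives $E_n\lesssim o(1)+\eps^2\sum_{i<n}E_i$. Hence $\max_nE_n\to0$ by Gronwall's lemma.

By \eqref{e:Kolm} and Kolmogorov's criterion, $Y$ is asymptotically equicontinuous in probability in the variables $(\eps^2n,\eps x)$. Compare any $(n,x)$ with $n\le\tau$ to a nearby point $(n',x')$ of a fixed finite macroscopic mesh, chosen with $n'\le n$. Together with \eqref{e:ZY} and the continuity of $\CZ$, this gives
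\begin{equation}\label{e:unif}
\max_{n\le\tau}\|e^{h_n}-\CZ_n\|_\infty\to0\qquad\text{in probability.}
\end{equation}

\medskip\noindent\emph{Step 3: removal of the stopping time.} Let $\Omega_\Lambda$ be the event that $|\log\CZ|\le\Lambda-1$ on $[0,T]\times\T$. On $\Omega_\Lambda$, outside an event of vanishing probability, \eqref{e:unif} gives $\|h_n\|_\infty\le\Lambda$ for all $n\le\tau$. Then \eqref{e:better} gives $[h_n]\le e^\Lambda[e^{h_n}]\le a_n$ for all $n\le\tau$. Neither threshold is exceeded at time $\tau$, so $\tau=n_T$.

Since $\CZ$ is continuous and positive, $\mathbb P(\Omega_\Lambda)\to1$ as $\Lambda\to\infty$. Define
\[
H^\eps(\eps^2n,y)=h_n(\lceil y/\eps\rceil)+\eps m^\eps\lceil y/\eps\rceil\;.
\]
We have proved that $D_\eps=\sup|H^\eps-H|\to0$ in probability, where the supremum is over grid times $t\le T$ and $|y|\le2$.

\medskip\noindent\emph{Step 4: the norm.} It suffices to treat $\alpha\in(-1,-\frac12)$. Fix $\gamma\in(1+\alpha,\frac12)$ and let $\omega_t=(t\wedge1)^{1/4-\theta/2}$. This weight dominates $(t\wedge1)^{-(\eta\wedge0)/2}$, and $\omega_t\,\eps^\delta a_n\lesssim\eps^{1/2}$ for $t=\eps^2n$. Combining \eqref{e:ZY}--\eqref{e:Kolm}, Kolmogorov's criterion and Step~3, we obtain
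\[
\omega_t\operatorname*{osc}_{[x-\lambda,x+\lambda]}H^\eps(t,\cdot)\le\Gamma_\eps\lambda^\gamma\;,\qquad\lambda\in[\eps,1]\;,
\]
for all $x$ and all grid times $t\le T$, where the random variables $\Gamma_\eps$ are bounded in probability. By Section~\ref{s:CH} and the $\theta$-H\"older continuity of $\mathfrak h_0$, the same holds for $H$ after enlarging $\Gamma_\eps$.

The distributional derivative of $H^\eps(t,\cdot)$ is $\beta\eps\sum_yu^\eps(t,y)\delta_y$. Therefore
\[
\eps\sum_yu^\eps(t,y)\varphi_x^\lambda(y)-\langle u(t),\varphi^\lambda_x\rangle=-\beta^{-1}\int(H^\eps-H)(t,y)\,\partial_y\varphi_x^\lambda(y)\,dy\;.
\]
The right-hand side is at most a constant times $\lambda^{-1}$ times the oscillation of $(H^\eps-H)(t,\cdot)$ on $[x-\lambda,x+\lambda]$. With $s=(1+\alpha)/\gamma\in(0,1)$, we conclude that
\[
\|u^\eps,u\|^{(\eps)}_{\CC^\alpha_{\eta,T}}\lesssim\sup_{\lambda\le1}\lambda^{-1-\alpha}\bigl(D_\eps\wedge\Gamma_\eps\lambda^\gamma\bigr)\le\Gamma_\eps^{\,s}D_\eps^{1-s}\longrightarrow0
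\]
in probability.

\medskip\noindent\emph{Step 5: random initial data.} Suppose first that the whole family $(u_0^\eps)_\eps$ is independent of $\xi$. Every subsequence has a further subsequence along which the data converge almost surely. Conditioning on the data then reduces the theorem to the deterministic case.

Now suppose only that $u_0^\eps$ is independent of $\xi^\eps$ for each $\eps$. The pairs $U_\eps=(u_0^\eps,\xi^\eps)$ converge in probability to $U=(u_0,\xi)$, locally in a Sobolev space of negative order, so $u_0$ is independent of $\xi$. Replacing the family of data by a copy independent of $\xi$ thus changes neither the law of $U_\eps$ nor that of $U$. The oscillation bounds of Step~4 depend only on these laws, so they remain valid.

Let $\tilde H^\eps$ be the piecewise linear interpolation of $H^\eps(t,y)-H^\eps(t,0)$, which is a function of $U_\eps$. Write $H(t,y)-H(t,0)=f(U)(t,y)$ with $f$ measurable. The case already treated shows that $(U_\eps,\tilde H^\eps)\to(U,f(U))$ in law. For any continuous map $f'$, compare both $\tilde H^\eps$ and $f(U)$ with $f'(U_\eps)$ to get
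\[
\limsup_{\eps\to0}\E\bigl[\|\tilde H^\eps-f(U)\|_\infty\wedge1\bigr]\le2\,\E\bigl[\|f(U)-f'(U)\|_\infty\wedge1\bigr]\;.
\]
The right-hand side can be made arbitrarily small, so $\tilde H^\eps\to f(U)$ in probability. Step~4 involves only oscillations in space, and it applies as before.
\end{proof}

\appendix

\section{The value of the constant}

With $\hat\mu(k,k')=\sum\mu(y,y')e^{i(ky+k'y')}$, we show that
\begin{equation}\label{e:C}
C=4\int_{-\pi}^\pi\frac{\hat p(k)\,|\hat\varpi(k)|^2\,\hat\mu(k,-k)\,\Rea\bigl(\hat\varpi(k)\hat\mu(k,0)\bigr)}{(1-\hat p(k)^2)^2}\,\frac{dk}{2\pi}\;.
\end{equation}
The integrand is bounded, since the real part in it is $O(k^2)$.

In this appendix $X$ and $\zeta$ denote the independent stationary Gaussian fields on $\Z$ which are the limits in law of $\eps^{-1/2}X_n$ and $\eps^{-1/2}\zeta_n$. With $\mathfrak s=\beta^2|\hat A|^2/(1-\hat p^2)$, their spectral densities are $|e^{ik}-1|^2\mathfrak s$ and $(1-\hat p^2)\mathfrak s$. Integrals are over $[-\pi,\pi]$ with respect to $dk/2\pi$.

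We have $L_K(1)\to3\,\E K(1,X,X)$, and $(P-1)h=0$ when $g$ is constant. So \eqref{e:b} gives
\[
C=\E G(X)+\partial_s\big|_{s=0}\E\,W_3(X+s,\zeta)\;.
\]
From \eqref{e:ratios},
\begin{align*}
W_3={}&2\Phi(g',\nabla Q(g))+\ell\bigl(Q(g)+\Phi(g')-\Phi(g)\bigr)+\tfrac16\ell^3\\
&-\sum_yp(y)\Bigl(\nabla_yh\,\nabla_y\Phi(g)+\tfrac16(\nabla_yh)^3\Bigr)-g\,\Sh_1G(g)\;.
\end{align*}
Adding $s$ to $g$ adds $s$ to $g'$, adds $sy$ to $\nabla_yh$, and leaves $\ell$ unchanged. Gradients of stationary fields have mean zero, $p$ is even, and $g'-g=\nabla\ell$. Hence, with $\nabla h=X$,
\begin{align*}
C={}&4\,\E\Phi\bigl(PX,\nabla Q(1,X)\bigr)+2\,\E[\ell\,Q(1,X)]-2\,\E[X\,\Sh_1G(1,X)]\\
&+2\,\E[\ell\,\Phi(1,\nabla\ell)]-2\sum_yp(y)\,\E[\nabla_yh\,\Phi(1,\nabla\nabla_yh)]\;.
\end{align*}
The second line vanishes, because $\ell$ has spectral density $2(1-\hat p)\mathfrak s=\sum_yp(y)|e^{iky}-1|^2\mathfrak s$.

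Let $\mathfrak q(k)=\beta^{-1}\hat\varpi(k)\hat\mu(k,0)$ be the multiplier of $h\mapsto Q(1,\nabla h)$. Polarizing \eqref{e:FD} gives $\nabla G(1,g)=Q(1,g)-\frac12\sum_yp(y)\,y\,\nabla_yh$, and the last operator has a purely imaginary multiplier. It follows that $\E[X\,\Sh_1G(1,X)]=-\int\mathfrak s\Rea\mathfrak q$. Using \eqref{e:Phi}, we arrive at
\[
C=\int\Bigl(4|e^{ik}-1|^2\hat\Phi\,\hat p+2(\hat p-1)+2\Bigr)\mathfrak s\Rea\mathfrak q=4\int\frac{|e^{ik}-1|^2\,\hat Q\,\hat p}{1-\hat p^2}\,\mathfrak s\Rea\mathfrak q\;.
\]
This is \eqref{e:C}, since $\hat Q(k)=\beta^{-1}\hat\mu(k,-k)$ and $|e^{ik}-1|\,|\hat A|=|\hat\varpi|$.

\begin{remark}
The value of $C$ is not part of the statement of \cite[Thm.~1.1]{CM18}. The corresponding computation in the arXiv version of that paper contains the series $\sum_nn\hat p^{2n}$, whereas \eqref{e:C} contains $\sum_nn\hat p^{2n-1}$. The difference corresponds to the delay of one step in Duhamel's formula for an explicit scheme.
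\end{remark}

\end{document}
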